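\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cO{\mathcal{O}}
\def\hG{\widehat{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Torsion translations and cohomology]{Torsion translations of abelian fibrations and the cohomology of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which characters of a finite group of fiberwise translations occur in the cohomology of a smooth projective variety with trivial canonical bundle, fibered in abelian varieties with a rational section. A character occurs exactly when it has a fixed point on a dual fibration. If the holomorphic Euler characteristic is nonzero, all characters occur. In particular, for a Lagrangian fibration with a rational section on a projective hyperk\"ahler manifold of any dimension and deformation type, the automorphisms over the base act faithfully on rational cohomology.
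\end{abstract}

\maketitle

\section{Introduction}

It is an open question whether the automorphism group of a compact hyperk\"ahler manifold $X$ always acts faithfully on $H^*(X,\QQ)$. For K3 surfaces and their Hilbert schemes the action on $H^2$ is already faithful \cite{B}. This fails for generalized Kummer manifolds \cite{BNS}, but Oguiso showed that the action on their total cohomology is faithful \cite{O}. Jiang and Liu proved faithfulness for all hyperk\"ahler fourfolds \cite{JL}.

In this paper we answer the question for the automorphisms that preserve each fiber of a Lagrangian fibration with a rational section (theorem \ref{hk}). We make no assumption on the dimension, the deformation type, the Betti numbers or the singular fibers. Without a section we get the same answer for automorphisms of order prime to the period of the generic fiber. We do not answer the full question, since automorphisms that move the base are outside the reach of our method.

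The essential case is a finite group $G$ of translations by torsion sections. These act trivially on the cohomology of every smooth fiber, so they can only be detected through singular fibers, possibly in high codimension. We treat such groups for any abelian fibration whose canonical bundle comes from the base. The character group $\hG$ acts by translations on a dual fibration $Z$. Our main result says that a character occurs in $H^*(X,\CC)$ if and only if it occurs in even degree, and if and only if it has a fixed point on $Z$ (theorem \ref{main}). When $\chi(\cO_X)\neq0$ the holomorphic Lefschetz formula supplies all these fixed points. Hence the even cohomology of $X$ contains the regular representation of $G$ (theorem \ref{regular}).

The closest earlier work concerns the Hitchin fibration. There the relation between isotypic components on one side and fixed loci on the dual side was conjectured by Hausel and Thaddeus \cite{HT} and proved by Groechenig, Wyss and Ziegler \cite{GWZ1,GWZ2}. We take from \cite{GWZ1,GWZ2} the idea of computing $p$-adic volumes of unramified twists fiber by fiber and applying Tate duality. The use of $p$-adic volumes to compare Calabi-Yau varieties goes back to Batyrev \cite{Ba}. In the Hitchin case both fibrations are orbifolds with matching volume forms, whereas no such model of the dual is known in our generality. We replace the comparison of two volumes by a positivity statement for one of them. This allows $Z$ to be an arbitrary smooth equivariant compactification.

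Here is an outline of the paper. Section \ref{example} describes an elliptic K3 surface on which the whole mechanism is visible. In section \ref{prelim} we introduce the dual fibration and compute its Lefschetz numbers. In section \ref{count} we count points on the twists of $X$ by elements of $G$. Section \ref{duality} relates these counts to fixed points on $Z$. The general results are proved in section \ref{results}, and the last section applies them to hyperk\"ahler manifolds.

\section{The example of van Geemen and Sarti}\label{example}

Let $a(t)$ and $c(t)$ be general polynomials of degrees $4$ and $8$. Following \cite{GS}, consider the elliptic K3 surface
$$X:\quad y^2=x(x^2+ax+c).$$
It has eight fibers of type $I_2$ over the roots of $c$, and eight fibers of type $I_1$ over the roots of $a^2-4c$. The section $(0,0)$ generates a group $G$ of order two. Translation by this section exchanges the two components of each $I_2$ fiber. So the nontrivial character $\kappa$ of $G$ occurs in $H^2(X,\CC)$.

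The minimal resolution of $X/G$ is the elliptic K3 surface
$$Z:\quad y^2=x(x^2-2ax+a^2-4c).$$
The kernel of the dual isogeny is $\hG=\{1,\kappa\}$. Over the roots of $c$ the fibers of $Z$ are nodal cubics, and the fixed points of $\kappa$ on $Z$ are their eight nodes. Thus the fibers of $X$ that contribute the character $\kappa$ lie over the same points as the fixed points of $\kappa$ on $Z$.

The existence of these fixed points can be seen without any equations, from the following case of the holomorphic Lefschetz formula.

\begin{theorem}[\cite{AB}]\label{lef}
If an automorphism $\kappa$ of a smooth complex projective variety $Z$ has no fixed points, then
$$\sum_j(-1)^j\Tr\bigl(\kappa^*\mid H^j(Z,\cO_Z)\bigr)=0.$$
\end{theorem}

In the example the sum equals $2$. In higher dimension we have no list of singular fibers, and we will argue in the opposite direction, from the fixed points on $Z$ to the cohomology of $X$.

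\section{Preliminaries on abelian fibrations}\label{prelim}

\begin{definition}
An \emph{abelian fibration} is a surjective morphism $f:X\to B$ of complex projective varieties, with $X$ smooth, whose generic fiber is a torsor under an abelian variety $A$ over $K=\CC(B)$. Its \emph{period} $\nu$ is the order of this torsor in $H^1(K,A)$. A \emph{translation group} is a finite subgroup $G\subset A(K)$ whose action on the generic fiber extends to a regular action on $X$.
\end{definition}

Thus $\nu=1$ exactly when $f$ has a rational section. Until the end of section \ref{results} we fix an abelian fibration and a translation group $G$ of order $m$, and we assume that
\begin{equation}\label{hyp}
\omega_X\cong f^*M\ \text{ for a line bundle $M$ on $B$},\qquad \gcd(\nu,m)=1.
\end{equation}
We put $d=\dim X$ and $\hG=\Hom(G,\mu_m)$.

Let $A'=(A/G)^\vee$. The isogeny $A\to A/G$ and its dual give exact sequences
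\begin{equation}\label{seq}
0\to G\to A\to A/G\to0,\qquad
0\to\hG\to A'\xrightarrow{\ \varphi\ }A^\vee\to0 .
\end{equation}
Choose a smooth dense open set $U\subset B$ over which these sequences extend to sequences of abelian schemes with constant kernels. We keep the same letters for the extensions. Shrinking $U$, we may assume that $X_U=f^{-1}(U)$ is an $A$-torsor. Since its class at the generic point is killed by $\nu$, we may also assume that it is induced from a torsor under $A[\nu]$.

\begin{definition}
A \emph{dual fibration} for $(f,G)$ is a smooth projective variety $Z$ with an action of $\hG$ that contains the total space of $A'\to U$ as an invariant dense open set, on which $\hG$ acts by translations.
\end{definition}

Such a variety exists by equivariant compactification and equivariant resolution of singularities. We fix one. Nothing is required of its canonical bundle.

\begin{lemma}\label{forms}
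Let $Y_1\to U$ be a torsor under an abelian scheme, and let $h:Y_1\to Y_2$ be its quotient by a finite \'etale subgroup scheme. Let $\overline Y_1$ and $\overline Y_2$ be smooth projective compactifications. Then
$$h^*:H^0(\overline Y_2,\Omega^j)\to H^0(\overline Y_1,\Omega^j)$$
is an isomorphism for every $j$.
\end{lemma}

\begin{proof}
Pullback and trace along a generically finite dominant rational map of smooth projective varieties preserve holomorphic forms, and pullback is injective. So it is enough to prove
$$h^*\Tr_h(\alpha)=(\deg h)\,\alpha\qquad\text{for all }\alpha\in H^0(Y_1,\Omega^j).$$
This can be checked after a finite \'etale cover of $U$, so we may assume that the subgroup scheme is constant. The sheaf $\Omega^j_{Y_1}$ has a translation invariant filtration whose graded pieces are the pullbacks of the bundles $\Omega^i_U\otimes\Lambda^{j-i}\mathbb E$, where $\mathbb E$ is the bundle of invariant relative one-forms. Global sections of these pieces come from $U$ and are fixed by translations. Hence translations act unipotently on $H^0(Y_1,\Omega^j)$, and those of finite order act trivially. The formula follows, because $h^*\Tr_h(\alpha)$ is the sum of the translates of $\alpha$.
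\end{proof}

\begin{prop}\label{fixed}
If $\chi(\cO_X)\neq0$, then every element of $\hG$ has a fixed point on $Z$.
\end{prop}

\begin{proof}
Apply lemma \ref{forms} to $X_U\to X_U/A[\nu]\cong A$, and to the isogeny $A\to A/G\to A'$ given by a polarization of $A/G$. We get $h^0(X,\Omega^j)=h^0(Z,\Omega^j)$ for all $j$. Applied to $\varphi$, the lemma shows that $\hG$ acts trivially on $H^0(Z,\Omega^j)$. By Hodge symmetry, the sum in theorem \ref{lef} equals $\chi(\cO_X)$ for every $\kappa\in\hG$.
\end{proof}

\section{Counting points on twists}\label{count}

All the varieties, morphisms, torsors and actions above, together with the isomorphism $\omega_X\cong f^*M$, are defined over a finitely generated subring $R\subset\CC$. After enlarging and localizing $R$ we may assume the following.
\begin{enumerate}
\item $R$ is smooth over $\ZZ$ and contains $1/m$ and the $m$-th roots of unity.
\item $X$ and $Z$ are smooth and projective over $R$ with geometrically irreducible fibers. The open sets $X_U\subset X$ and $A'\subset Z$ meet every fiber. Moreover $B$ is projective and $U$ is smooth over $R$.
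\item For each $\kappa\in\hG$, the fixed scheme $Z^\kappa$ has an $R$-point if it has a complex point, and it is empty otherwise.
\end{enumerate}

\begin{definition}
A \emph{test field} is a finite extension $F$ of some $\QQ_p$, together with a homomorphism from $R$ to its ring of integers $\cO_F$. We write $\FF_q$ for its residue field.
\end{definition}

Test fields exist by (1) and Hensel's lemma, and a finite extension of a test field is again one. Note that $p\nmid m$ and $\mu_m\subset F$.

Fix a test field and base change everything to $\cO_F$. For $g\in G$ let
$$u_g\in H^1(F,G)=\Hom(\Gal(\overline F/F),G)$$
be the unramified homomorphism that sends Frobenius to $g$. Let $X_g$ be the twist of $X$ by $u_g$. It is smooth and projective over $\cO_F$. Since $G$ acts trivially on $B$, there is a morphism $f_g:X_g\to B$. We put
$$N(g)=\#X_g(\FF_q),\qquad S_\kappa(F)=\frac1m\sum_{g\in G}\kappa(g)N(g),$$
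where $\kappa\in\hG$ is viewed as a complex character. Finally, for $b\in U(F)$ we define
$$G_b=\{g\in G:\ u_g\text{ maps to zero in }H^1(F,A_b)\}.$$
This is a subgroup of $G$, because $g\mapsto u_g$ is a homomorphism.

\begin{prop}\label{positive}
The number $S_\kappa(F)$ is real and nonnegative. It is positive if and only if there is a point $b\in U(F)$ such that $X_b(F)\neq\emptyset$ and $\kappa$ is trivial on $G_b$.
\end{prop}

\begin{proof}
The fiber $X_{g,b}$ of $f_g$ over $b\in U(F)$ is an $A_b$-torsor. Its class differs from that of $X_b$ by the image of $\pm u_g$. The class of $X_b$ is killed by $\nu$, and $u_g$ is killed by $m$. Since these numbers are coprime,
\begin{equation}\label{points}
X_{g,b}(F)\neq\emptyset\quad\Longleftrightarrow\quad X_b(F)\neq\emptyset\ \text{ and }\ g\in G_b .
\end{equation}
Let $U_g\subset U(F)$ be the set where \eqref{points} holds. It is open and closed, because $f_g$ is smooth and proper over $U$. In particular $b\mapsto G_b$ is locally constant on the set $U_0=\{b:X_b(F)\neq\emptyset\}$.

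For a smooth proper $\cO_F$-scheme $Y$ of relative dimension $d$, the absolute values of local generators of $\Omega^d_{Y/\cO_F}$ glue to a measure on $Y(F)$. By a theorem of Weil its total mass is $q^{-d}\,\#Y(\FF_q)$; see \cite[Theorem 2.2.5]{W} and \cite{Ba}. Nonempty open sets have positive measure, and subvarieties of smaller dimension have measure zero. Let $\mu$ be the measure on $U(F)$ obtained by pushing forward the measure on $X_U(F)$. It is supported on $U_0$ and is positive on every nonempty open subset of $U_0$.

We claim that
\begin{equation}\label{volume}
N(g)=q^d\mu(U_g).
\end{equation}
Let $V\subset B$ be an open subscheme on which $M$ is trivial. A generator of $M$ on $V$ gives a generator $\omega$ of $\Omega^d_{X/\cO_F}$ on all of $f^{-1}(V)$. Near a point of $U(F)\cap V(\cO_F)$ write $\omega=f^*\eta\wedge\omega_b$, where $\eta$ is a local volume form on $U$. The relative form $\omega_b$ is a regular top form on the torsor $X_b$, so it is invariant under all translations. It follows that $\omega$ is $G$-invariant and descends to a generator of $\Omega^d_{X_g/\cO_F}$ on $f_g^{-1}(V)$.

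Now let $b\in U_g$. Both $X_b$ and $X_{g,b}$ are trivial torsors, so they are isomorphic as torsors over $F$. Over $\overline F$ the twist $X_{g,b}$ is identified with $X_b$, and this isomorphism becomes a translation. Hence it preserves $\omega_b$, and
$$\int_{X_{g,b}(F)}|\omega_b|=\int_{X_b(F)}|\omega_b|.$$
For $b\notin U_g$ the left side is zero. The sets $V(\cO_F)$ cover $B(F)=B(\cO_F)$. So by Fubini's theorem the measure of $X_g$ pushes forward to the restriction of $\mu$ to $U_g$. This proves \eqref{volume}.

Summing over $G$ we find
$$S_\kappa(F)=\frac{q^d}{m}\int_{U_0}\Bigl(\sum_{g\in G_b}\kappa(g)\Bigr)d\mu(b).$$
The integrand is locally constant. It equals $|G_b|$ if $\kappa$ is trivial on $G_b$, and it vanishes otherwise. The proposition follows.
\end{proof}

\section{Local duality and fixed points}\label{duality}

In this section we find the characters that are trivial on $G_b$. We use Tate's local duality in the following form. It results from the duality theorems for finite modules and for abelian varieties \cite[Chapter I, Corollaries 2.3 and 3.4]{M} and their compatibility with isogenies.

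\begin{theorem}[Tate]\label{tate}
Let $F$ be a finite extension of $\QQ_p$, and consider dual isogenies of abelian varieties over $F$ as in \eqref{seq}. Under the cup product pairing
$$H^1(F,\hG)\times H^1(F,G)\to H^2(F,\mu_m)\subset\QQ/\ZZ,$$
the kernel of $H^1(F,G)\to H^1(F,A)$ is the exact annihilator of the image of the connecting map $\partial:A^\vee(F)\to H^1(F,\hG)$.
\end{theorem}

Let $F$ be a test field with inertia group $I_F$, and let $b\in U(F)$. The group $\hG$ is constant over $F$. So for $P\in A_b^\vee(F)$ the class $\partial P$ is the homomorphism
$$\partial P:\Gal(\overline F/F)\to\hG,\qquad\sigma\mapsto\sigma z-z,$$
where $z\in A'_b(\overline F)$ is any point with $\varphi(z)=P$.

\begin{definition}
We say that $\kappa\in\hG$ is \emph{inertial at $b$ over $F$} if $\kappa=\partial P(\sigma)$ for some $P\in A_b^\vee(F)$ and some $\sigma\in I_F$.
\end{definition}

\begin{lemma}\label{annihilator}
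A character is trivial on $G_b$ if and only if it is inertial at $b$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer and $v$ the valuation of $F$. Choose $\tau\in I_F$ that multiplies $\varpi^{1/m}$ by a primitive $m$-th root of unity $\zeta$. Since $p\nmid m$, the image of $I_F$ under any homomorphism $c:\Gal(\overline F/F)\to\hG$ is generated by $c(\tau)$. As $\partial$ is additive, the inertial characters form the subgroup
$$J_b=\{\partial P(\tau):P\in A_b^\vee(F)\}\subset\hG .$$

Evaluation at $g\in G$ sends $c$ to a class $c_g\in H^1(F,\mu_m)=F^*/F^{*m}$, and $c(\tau)(g)=\zeta^{v(c_g)}$. On the other hand, $u_g$ is the image of the standard unramified class in $H^1(F,\ZZ/m)$ under the map $1\mapsto g$. Therefore the pairing of $c$ with $u_g$ is $\pm v(c_g)/m$. It vanishes exactly when $c(\tau)(g)=1$.

By theorem \ref{tate}, $G_b$ is thus the annihilator of $J_b$ in $G$. Hence $J_b$ is the annihilator of $G_b$ in $\hG$.
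\end{proof}

\begin{lemma}\label{extension}
Let $b\in U(F)$.
\begin{enumerate}
\item If $\kappa$ is inertial at $b$ over $F$, then it is inertial at $b$ over every finite extension of $F$ whose ramification index is prime to $m$.
\item The torsor $X_b$ has a point over an extension of $F$ of degree prime to $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inertia group of the extension has index prime to $m$ in $I_F$. So it has the same image as $I_F$ under each $\partial P$.

(2) The torsor $X_b$ contains a torsor $T$ under $A_b[\nu]$. Let $L/F$ be a finite Galois extension over which all points of $T$ and of $A_b[\nu]$ are defined. Since $F$ is a local field, $\Gal(L/F)$ is solvable. Let $H$ be a Hall subgroup for the set of primes dividing $m$. Its order is prime to $\nu$, so $H^1(H,A_b[\nu](L))=0$, and $H$ fixes a point of $T(L)$. This point is defined over $L^H$, whose degree over $F$ is prime to $m$.
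\end{proof}

\begin{prop}\label{dichotomy}
Let $\kappa\in\hG$.
\begin{enumerate}
\item If $\kappa$ has no fixed point on the complex variety $Z$, then $S_\kappa(F)=0$ for every test field $F$.
\item If $\kappa$ has a fixed point on $Z$, then there is a test field $F$ such that $S_\kappa(F')>0$ for every finite unramified extension $F'$ of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $S_\kappa(F)\neq0$. By proposition \ref{positive} and lemma \ref{annihilator}, there are $z\in A'(\overline F)\subset Z(\overline F)$ and $\sigma\in I_F$ with $\sigma z=\kappa\cdot z$. Since $Z$ is proper, $z$ has a reduction $\bar z\in Z(\overline\FF_q)$. Inertia acts trivially on $\overline\FF_q$, so $\bar z=\kappa\cdot\bar z$. Thus the scheme $Z^\kappa$ is nonempty, and by the choice of $R$ it has a complex point.

(2) Start with any test field $F_0$, with uniformizer $\varpi$. By the choice of $R$ there is a point $z_0\in Z(F_0)$ fixed by $\kappa$. Let $e$ be the order of $\kappa$. The extension $L=F_0(\varpi^{1/e})$ is cyclic and totally ramified. Let $\tau$ generate its Galois group. Twisting $Z$ by this extension and by $\kappa$, we get a smooth geometrically irreducible $F_0$-variety $Z'$ with
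$$Z'(F_0)=\{z\in Z(L):\ \tau z=\kappa\cdot z\}.$$
This set contains $z_0$. By the implicit function theorem it is therefore Zariski dense in $Z'$. In particular it contains a point $z$ of the open set $A'$.

The map $\varphi$ is $\hG$-invariant, so $P=\varphi(z)$ is fixed by $\tau$. Hence $P\in A_b^\vee(F_0)$ for some $b\in U(F_0)$. Since $\tau$ lifts to the inertia group, $\kappa$ is inertial at $b$ over $F_0$.

By lemma \ref{extension} there is a finite extension $F$ of $F_0$ such that $X_b(F)\neq\emptyset$ and $\kappa$ is still inertial at $b$ over $F$. Both properties persist in unramified extensions of $F$. Now apply lemma \ref{annihilator} and proposition \ref{positive}.
\end{proof}

\section{Results}\label{results}

\begin{theorem}\label{main}
Let $f:X\to B$ be an abelian fibration and $G$ a translation group satisfying \eqref{hyp}. Let $Z$ be a dual fibration. For a character $\kappa$ of $G$ the following are equivalent.
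\begin{enumerate}
\item[(a)] $\kappa$ occurs in $H^i(X,\CC)$ for some $i$.
\item[(b)] $\kappa$ occurs in $H^i(X,\CC)$ for some even $i$.
\item[(c)] $\kappa$ has a fixed point on $Z$.
\end{enumerate}
If these conditions hold, the largest degree in which $\kappa$ occurs is even.
\end{theorem}

\begin{proof}
If (c) holds, take $F$ as in proposition \ref{dichotomy}(2). Otherwise take any test field. Let $F_j$ be the unramified extension of $F$ of degree $j$. Choose a prime $\ell\neq p$ and an isomorphism $\overline\QQ_\ell\cong\CC$.

By smooth and proper base change, $H^i(X_{\overline\FF_q},\overline\QQ_\ell)$ is isomorphic to $H^i(X,\CC)$ as a representation of $G$. The Grothendieck trace formula for the twists $X_g$ gives
\begin{equation}\label{trace}
S_\kappa(F_j)=\sum_i(-1)^i\Tr(\Fr^j\mid V^i).
\end{equation}
Here $V^i$ is the isotypic component of $H^i(X_{\overline\FF_q},\overline\QQ_\ell)$ for $\kappa$ or for $\kappa^{-1}$, according to the convention for twists. The convention is irrelevant, since $H^i(X,\CC)$ is defined over $\QQ$ and so contains $\kappa$ and $\kappa^{-1}$ equally often.

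If (c) holds, then \eqref{trace} is positive, so some $V^i$ is nonzero. Thus (c) implies (a).

Assume (a), and let $s$ be the largest degree with $V^s\neq0$. By Deligne's theorem \cite{D}, the eigenvalues of $\Fr$ on $V^i$ have absolute value $q^{i/2}$. Write the eigenvalues on $V^s$ as $q^{s/2}\alpha_1,\dots,q^{s/2}\alpha_t$. There is a sequence of integers $j\to\infty$ along which all the $\alpha_i^j$ tend to $1$. Along this sequence
$$q^{-js/2}S_\kappa(F_j)\longrightarrow(-1)^s\dim V^s\neq0.$$
By proposition \ref{dichotomy}(1) this forces (c). By proposition \ref{positive} the limit is nonnegative, so $s$ is even. This proves (b) and the last assertion. Clearly (b) implies (a).
\end{proof}

\begin{corollary}\label{free}
Under the same assumptions, $G$ acts trivially on $H^*(X,\QQ)$ if and only if it acts trivially on the even cohomology, and if and only if $\hG$ acts freely on $Z$.
\end{corollary}

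Combining theorem \ref{main} with proposition \ref{fixed}, we obtain a statement in which the dual fibration no longer appears.

\begin{theorem}\label{regular}
Let $f:X\to B$ be an abelian fibration and $G$ a translation group satisfying \eqref{hyp}. If $\chi(\cO_X)\neq0$, then $\bigoplus_iH^{2i}(X,\CC)$ contains the regular representation of $G$. In particular $G$ acts faithfully on $H^*(X,\QQ)$, and
$$|G|\le\sum_i b_{2i}(X).$$
\end{theorem}

\begin{remark}
The theorem applies to all abelian fibrations with a rational section on strict Calabi-Yau manifolds of even dimension, where $\chi(\cO_X)=2$. It fails in odd dimension. Gross and Popescu \cite{GPo} constructed a Calabi-Yau threefold of Picard number two, fibered in $(1,8)$-polarized abelian surfaces. It has a section and the translation group $(\ZZ/8)^2$; see also \cite{GPa}. This group fixes the hyperplane class and the class of a fiber, so it acts trivially on the even cohomology. By corollary \ref{free} it acts trivially on $H^3$ as well, and its character group acts freely on every dual fibration.
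\end{remark}

\section{Lagrangian fibrations}

Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$. This means that $X$ is simply connected and that $H^0(X,\Omega^2)$ is spanned by a symplectic form $\sigma$. Then $\omega_X$ is trivial and $\chi(\cO_X)=n+1$. A \emph{Lagrangian fibration} is a surjective morphism $f:X\to B$ with connected fibers onto a normal projective variety, with $0<\dim B<2n$. By Matsushita's theorem \cite{Ma}, its general fiber is a Lagrangian abelian variety. So $f$ is an abelian fibration, and the first condition in \eqref{hyp} holds.

We write $\Aut(X/B)$ for the group of automorphisms $g$ of $X$ with $f\circ g=f$.

\begin{theorem}\label{hk}
Let $f:X\to B$ be a Lagrangian fibration of period $\nu$. If $g\in\Aut(X/B)$ acts trivially on the even cohomology of $X$ with rational coefficients, then $g$ has finite order and every prime factor of its order divides $\nu$. In particular, if $f$ has a rational section, then $\Aut(X/B)$ acts faithfully on $H^*(X,\QQ)$.
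\end{theorem}

\begin{proof}
The automorphism $g$ fixes an ample class and $X$ has no vector fields, so $g$ has finite order. It also fixes $\sigma$. For general $b\in B$, contraction with $\sigma$ gives a $g$-equivariant isomorphism
$$H^0(X_b,T_{X_b})\cong T_b^*B.$$
Hence $g$ fixes all vector fields on $X_b$ and acts on $X_b$ as a translation. So $g$ generates a translation group.

Suppose that a prime not dividing $\nu$ divides the order of $g$, and let $G\subset\langle g\rangle$ be the subgroup of that prime order. Then \eqref{hyp} holds. By theorem \ref{regular}, $G$ acts nontrivially on the even cohomology, which is a contradiction.
\end{proof}

\begin{corollary}\label{embed}
Let $f:X\to B$ be a Lagrangian fibration with a rational section, and let $N$ be the kernel of the action of $\Aut(X)$ on $H^*(X,\QQ)$. Then $N$ acts faithfully on $B$ and commutes with $\Aut(X/B)$. If no nontrivial automorphism of $B$ preserves the discriminant of $f$, then $\Aut(X)$ acts faithfully on $H^*(X,\QQ)$.
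\end{corollary}

\begin{proof}
Let $L$ be the pullback of an ample line bundle on $B$. Since $X$ is simply connected, its Picard group embeds in $H^2(X,\QQ)$, so $N$ preserves $L$. Hence $N$ acts on $B=\operatorname{Proj}\bigoplus_jH^0(X,L^j)$, compatibly with $f$, and it preserves the discriminant. The kernel of this action is $N\cap\Aut(X/B)$, which is trivial by theorem \ref{hk}. The commutator of an element of $N$ with an element of $\Aut(X/B)$ lies in the same intersection.
\end{proof}

\begin{remark}
One cannot replace the even cohomology by $H^2$ in theorem \ref{hk}. Let $E$ and $E'$ be elliptic curves, and let $X$ be the generalized Kummer manifold of $E\times E'$ of dimension $2n\ge4$. Projection to $E'$ gives a Lagrangian fibration over $\PP^n$ with a rational section. The group $E[n+1]$ is a translation group for this fibration, and it acts trivially on $H^2(X,\ZZ)$ \cite{BNS}. Theorem \ref{regular} says that each of its $(n+1)^2$ characters nevertheless occurs in the even cohomology.
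\end{remark}

\begin{remark}
Two kinds of automorphisms of a Lagrangian fibration are not covered by these results: translations whose order has a common factor with the period, and automorphisms that act nontrivially on $B$. In both cases a twist of $X$ may have $F$-points in a fiber where $X$ has none, and the proof of positivity in proposition \ref{positive} breaks down. We do not know whether such an automorphism can act trivially on $H^*(X,\QQ)$.
\end{remark}

\end{document}
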